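# Counting Gray Cycles and Hamiltonian Cycles of High-Dimensional Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n$-dimensional hypercube has $(n/\mathrm e+o(1))^{2^n}$ Hamiltonian cycles. This answers a question of Knuth and closes a gap of order $\log\log n$ in the base left by Feder and Subi. The same formula, with $n$ replaced by the degree, holds on high-dimensional tori whose side is a power of two, as predicted by Orland, Itzykson and de Dominicis. The lower bound adapts the loop insertion that Li, Shi and Xu introduced for large deviations of cover times.

## 0. Introduction

A Hamiltonian cycle of the hypercube $Q_n$ lists all binary words of length $n$ so that cyclically consecutive words differ in one bit. These *Gray cycles* are basic objects in combinatorial generation; see [13, 16]. Their number $\mathrm{ham}(Q_n)$ has been computed for $n\le6$ [10]. Among the exercises of [13, Section 7.2.1.1], Knuth poses the research problem of finding the asymptotic behaviour of $\mathrm{ham}(Q_n)^{1/2^n}$. The best earlier bounds we know of are those of Feder and Subi [5]:
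$$c\,\frac{n}{\log\log n}\le \mathrm{ham}(Q_n)^{1/2^n}\le \frac n{\mathrm e}+O(\log n).$$

On a lattice, Hamiltonian cycles are the standard model of a compact polymer. A saddle-point computation of Orland, Itzykson and de Dominicis [17] predicts that a lattice of large degree $z$ has about $z/\mathrm e$ of them per site, with no correction of relative order $1/z$. We know of no proof of this prediction for $\mathbb Z^d$, even at leading order.

We settle both questions up to a vanishing additive error.

**Theorem 0.1.** *As $n\to\infty$,*
$$\mathrm{ham}(Q_n)^{1/2^n}=\frac n{\mathrm e}+o(1).$$

For $n=6$ the exact count gives $2.25$, against $6/\mathrm e\approx2.21$.

Let $L\in\{2,4,8,\dots\}$, and let $\mathbb T=\mathbb T_L^d$ be the nearest-neighbour graph on $(\mathbb Z/L\mathbb Z)^d$. It has $N=L^d$ vertices. Its degree is $z=2d$ if $L\ge4$, while $\mathbb T_2^d=Q_d$ has degree $z=d$. Theorem 0.1 is the case $L=2$ of the next result.

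**Theorem 0.2.** *As $d\to\infty$, uniformly in $L\in\{2,4,8,\dots\}$,*
$$\mathrm{ham}(\mathbb T)^{1/N}=\frac z{\mathrm e}+o(1).$$

The proof also gives the probability of the smallest possible cover time. For general bounds on covering in linear time, see [4].

**Corollary 0.3.** *In the same limit, simple random walk visits every vertex of $\mathbb T$ in its first $N-1$ steps with probability $\exp(-N+o(N/z))$.*

### 0.1 Proof overview and discussion

A Hamiltonian cycle of $\mathbb T$ is a union of two disjoint perfect matchings. We show that there are $(z/\mathrm e+o(1))^N$ such pairs, and that requiring their union to be connected costs only a factor $\mathrm e^{-o(N/z)}$.

For the upper bound we compare the monomer–dimer recursion [12] on the tree of self-avoiding paths [9] with the same recursion on a regular tree. For fixed degree and large girth, such a comparison appears in [1]. Here the girth is four, and we exploit instead the rarity of short cycles along a random path.

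The lower bound follows the scheme of Li, Shi and Xu [15]. To make a walk cover the torus early, they let it run freely until few sites are left, group these into clusters, and insert short loops that visit them. The insertion can be undone, so its cost is governed by the number of defects. In our setting the defects are the cycles of a 2-factor, and each must be inserted as a loop into another. The new difficulty is that no vertex may be visited twice, so a cycle may have nowhere to attach. We proceed in three stages.

**Stage 1.** Sample a uniform pair of disjoint perfect matchings, and slice $\mathbb T$ into layers. Using the attachment points that are present anyway, we group each layer into clusters. There are only $o(N/(z\log z))$ clusters in all.

**Stage 2.** Record the configuration at a few sites where the clusters of a layer touch. Reflection positivity [8] makes this record identical in all layers, at a cost $\mathrm e^{-o(N/z)}$. Its parallel copies are the missing attachment points.

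**Stage 3.** Insert the cycles into one another. This changes $o(N/(z\log z))$ edges, so the original pair can be recovered up to $\mathrm e^{o(N/z)}$ possibilities.

Counting 2-factors by permanents and then merging their cycles is a known method for pseudorandom graphs [14]. Feder and Subi [5] used it on the cube, where they also merge cycles through copies in adjacent subcubes. Our elementary merging step is Fink's theorem [7]. A random cycle factor of any $z$-regular graph has $O(N\log z/z)$ cycles on average [3], which is too many for our precision. Section 3 obtains a smaller bound from the geometry of the cube.

As a by-product, Proposition 2.1 and Schrijver's theorem show that $\mathbb T$ has $((z+\frac12)/\mathrm e+o(1))^{N/2}$ perfect matchings. This confirms the term $1/(8d)$ in Federbush's formal expansion of the dimer entropy of $\mathbb Z^d$ [6]. We do not identify the next term in Theorem 0.2.

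### 0.2 Organization of this article

Section 1 collects the tools. Section 2 proves the upper bounds. Section 3 proves the lower bounds, given the loop insertion of Section 4. Section 5 lists the notation, and the appendix proves Proposition 1.1.

The letter $C$ denotes an absolute constant that may change from line to line, and $C_j$ may depend on $j$. The degree is always assumed large. All estimates are uniform in $L$.

## 1. Notation and preliminaries

### 1.1 Cubical graphs

A graph is *cubical* if it is a subgraph of some hypercube. The *label* of an edge is its direction in that hypercube. Edges at a vertex have distinct labels, and a closed walk uses each label an even number of times. Since $Q_{L/2}$ contains a cycle of length $L$ for $L\ge4$, the torus $\mathbb T$ is cubical.

Write $\mathrm{sp}(Y)$ for the number of edges spanned by a vertex set $Y$. A $k$-regular cubical graph has the following properties.

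- **(C1)** Two vertices have at most two common neighbours.
- **(C2)** $\mathrm{sp}(Y)\le\frac12|Y|\log_2|Y|$, by [11]. In particular the graph has at least $2^k$ vertices.
- **(C3)** At most $(jk)^j$ walks of length $2j$ join two given vertices.

To prove (C3) for closed walks, pair up steps with equal labels. There are $(2j-1)!!\le j^j$ pairings, at most $k$ choices for the first step of each pair, and at most one for the second. The general case follows by Cauchy–Schwarz.

### 1.2 Perfect matchings

Put $b(k)=(k-1)^{k-1}/k^{k-2}$. We use three published theorems.

- **Schrijver [19].** A $k$-regular bipartite graph with $N$ vertices has at least $b(k)^{N/2}$ perfect matchings.
- **Bregman [2].** A $0$–$1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$.
- **Fink [7].** Let $k\ge2$. For every partition of $V(Q_k)$ into pairs, adjacent or not, there is a perfect matching of $Q_k$ that forms with these pairs a single cycle through all vertices.

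We also need to remove a logarithm from Bregman's bound.

**Proposition 1.1.** *For every edge set $E$, at most $(z/\mathrm e+C)^{N/2-|E|}$ perfect matchings of $\mathbb T$ contain $E$.*

### 1.3 Random 2-factors and reflections

Let $\mathcal F$ be the set of ordered pairs $(M_1,M_2)$ of disjoint perfect matchings of $\mathbb T$. Let $\mathsf P$ be the uniform law on $\mathcal F$, with expectation $\mathsf E$. It is invariant under all automorphisms of $\mathbb T$.

Put $F=M_1\cup M_2$. Let $\sigma$ be the permutation that follows $M_1$ from even vertices and $M_2$ from odd vertices; it orients the cycles of $F$. Schrijver's theorem, applied to $\mathbb T$ and then to $\mathbb T-M_1$, gives
$$|\mathcal F|\ge h(z)^N,\qquad h(z):=\sqrt{b(z)b(z-1)}=(z-1)\Big(1-\frac2z\Big)^{(z-2)/2}=\frac z{\mathrm e}+O\Big(\frac1z\Big).\tag{1.1}$$
Splitting $E$ between $M_1$ and $M_2$ in all possible ways, we get from Proposition 1.1 that
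$$\mathsf P(E\subset F)\le \mathrm e^{CN/z}(2\mathrm e/z)^{|E|}.\tag{1.2}$$

A *box* is a product of intervals whose lengths are powers of two. Reflecting a box $\Lambda$ across a face doubles it, and repeated doubling tiles $\mathbb T$ by $N/|\Lambda|$ images of $\Lambda$. For an event $A$ determined by the restrictions of $M_1,M_2$ to edges inside $\Lambda$, let $A^\#$ be the intersection of its images.

**Lemma 1.2.** $\mathsf P(A^\#)\ge\mathsf P(A)^{N/|\Lambda|}$.

*Proof.* Each reflection $\theta$ exchanges two halves of $\mathbb T$ and fixes every edge between them. Given the states of these edges, the two halves are independent, with mirror-image laws. By Jensen's inequality, $\mathsf P(B\cap\theta B)\ge\mathsf P(B)^2$ for every event $B$ depending on one half. Iterate. $\square$

A connected subgraph with at most $j$ vertices lies in a box with at most $(2j)^j$ vertices. If $E$ is a set of its edges, Lemma 1.2 and (1.2), the latter applied to the union of the images of $E$, give
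$$\mathsf P(E\subset F)\le C_jz^{-|E|}.\tag{1.3}$$

## 2. Proof of the upper bound in Theorem 0.2

**Proposition 2.1.** *Let $H$ be a $k$-regular cubical graph with $N$ vertices. At most $b(k)^{N/2}\exp(CNk^{-1.04})$ matchings of $H$ leave two or fewer vertices uncovered.*

A Hamiltonian cycle or path of $\mathbb T$ is the union of a perfect matching $M_1$ and such a matching of $\mathbb T-M_1$. The number of Hamiltonian cycles, and that of Hamiltonian paths from a given vertex, are therefore at most $h(z)^N\exp(CNz^{-1.04})$. This gives the upper bounds in Theorem 0.2 and Corollary 0.3.

We prepare the proof of Proposition 2.1 with an estimate for the non-backtracking random walk $v_0,v_1,\dots$ on $H$, from any starting vertex. A *chord* of a self-avoiding path is an edge of $H$ joining two non-consecutive vertices of it. Let $\chi_j$ be the number of chords of $(v_0,\dots,v_j)$, and put
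$$\Phi_j=E\big[k^{8\chi_j/(k-1)};\ v_0,\dots,v_j\text{ distinct}\big],\qquad J=\lceil k^{1.05}\rceil.$$

**Lemma 2.2.** *For $1\le j\le J$ we have $\Phi_j\le1+jk^{-1.3}$.*

*Proof.* Fix an odd integer $m\in[k^{0.2},k^{0.2}+2]$. A chord $v_iv_{i'}$ with $i<i'$ is *long* if $i'-i>m$.

Condition on the walk up to time $i'-m$. By (C3) with $2l=m+1$, a given long chord is present with probability at most $(lk)^l(k-1)^{-m}\le \mathrm e^{-m}$. By (C2), the weight $k^{8\chi_j/(k-1)}$ never exceeds $\exp(Ck^{0.05}\log^2k)$. So paths with a long chord contribute at most $\mathrm e^{-m/2}$ to $\Phi_j$.

Call a step a *repeat* if its label appears among the preceding $m$ steps. Given the past, this has probability at most $m/(k-1)$. A chord that is not long spans a repeat, and each repeat is spanned by at most $m^2$ such chords. With $\vartheta=8m^2\log k/(k-1)\le1$, the remaining paths thus contribute at most
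$$\Big(1+\frac{2\vartheta m}{k-1}\Big)^j\le\exp(Cjk^{-1.4}\log k)\le1+\tfrac12jk^{-1.3}.\qquad\square$$

*Proof of Proposition 2.1.* For $s>0$ let $Z_H(s)=\sum_Ms^{|V(H)|-2|M|}$, the sum being over all matchings. For a self-avoiding path $\gamma=(v_0,\dots,v_j)$ put
$$r(\gamma)=\frac{Z_{H-\{v_0,\dots,v_j\}}}{Z_{H-\{v_0,\dots,v_{j-1}\}}}.$$
Below, $\gamma'$ ranges over the self-avoiding one-step extensions of $\gamma$. Splitting according to the partner of $v_j$, and differentiating, we get
$$\frac1{r(\gamma)}=s+\sum_{\gamma'}r(\gamma'),\qquad \frac{d}{ds}\log Z_H=\sum_vr(v).\tag{2.1}$$

**The regular tree.** Let $\rho>0$ solve $1/\rho=s+(k-1)\rho$, and put
$$a=s\rho=1-(k-1)\rho^2,\qquad r_*=\frac1{s+k\rho}\le\rho,\qquad \Psi(s)=-\log\rho-\frac{k-2}2\log(1+\rho^2).$$
Direct computation gives $\Psi'=r_*$, $\Psi(0)=\frac12\log b(k)$, and $\Psi(s)-\log s\to0$ as $s\to\infty$.

From now on $s\ge s_0:=k^{-0.54}$. As $a$ increases with $s$, we have $a\ge\frac12k^{-1.04}$.

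**A linear inequality.** Put $x(\gamma)=r(\gamma)/\rho$. For paths of length at least one, (2.1) reads
$$\frac1{x(\gamma)}=a+\frac{1-a}{k-1}\sum_{\gamma'}x(\gamma'),\tag{2.2}$$
which implies $a\le x\le1/a$. Let $u=x$ on paths of odd length and $u=1/x$ on paths of even length. Define $\delta(\gamma)$ by requiring that $\gamma$ have $(1-\delta(\gamma))(k-1)$ extensions. We claim that
$$u(\gamma)\le k^{8\delta(\gamma)}\Big(a+\frac{1-a}{k-1}\sum_{\gamma'}u(\gamma')\Big).\tag{2.3}$$

For even length this follows at once from (2.2). For odd length and $\delta>\frac12$, it follows from $u\le1/a\le k^4a$. For odd length and $\delta\le\frac12$, let $\bar u$ be the mean of the $u(\gamma')$. Two uses of the inequality between harmonic and arithmetic means give
$$u(\gamma)\le\frac1{a+(1-a)(1-\delta)/\bar u}\le\frac{a+(1-a)\bar u}{1-\delta}\le\frac1{(1-\delta)^2}\Big(a+\frac{1-a}{k-1}\sum_{\gamma'}u(\gamma')\Big).$$
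Since $(1-\delta)^{-2}\le16^\delta$, this proves (2.3).

**Iteration.** Along a self-avoiding path, the values of $(k-1)\delta$ at its initial segments add up to its number of chords. Iterate (2.3) up to length $J$, and use $u\le1/a$ there. By Lemma 2.2,
$$\frac1k\sum_{w\sim v}x(v,w)\le\sum_{j=1}^{J-1}a(1-a)^{j-1}\Phi_j+\frac{(1-a)^{J-1}\Phi_J}a\le1+\frac{2k^{-1.3}}a.$$
Hence $1/r(v)\le1/r_*+2k^{-0.3}/s$. As $r_*^2\le\rho^2\le\min(2/k,s^{-2})$, we obtain
$$r_*-r(v)\le\frac{4k^{-1.3}}s\min\Big(1,\frac k{s^2}\Big).$$
Integrate this over $[s_0,\infty)$, using (2.1) and $Z_H(s)\sim s^N$ at infinity. Since $\Psi'\le(k-1)^{-1/2}$,
$$\frac1N\log Z_H(s_0)\le\Psi(s_0)+Ck^{-1.3}\log k\le\frac12\log b(k)+Ck^{-1.04}.$$
The matchings in the statement number at most $s_0^{-2}Z_H(s_0)$. The factor $s_0^{-2}$ is negligible because $N\ge2^k$. $\square$

## 3. Proof of the lower bound in Theorem 0.2

### 3.1 Layers, clusters and certificates

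Write $\mathbb T$ as the Cartesian product of $G=\mathbb T_L^{d-3}$ and $K=\mathbb T_L^3$. The copies of $G$ are the *layers*. Edges inside a layer are *horizontal*, and the others are *vertical*. Every choice below is made by a fixed rule that depends only on the horizontal edges of $M_1$ and $M_2$ in the layer concerned, viewed in $G$.

A *piece* is a component of the restriction of $F$ to a layer. It is a cycle or a path, possibly a single vertex. A piece or cycle is *short* if it has at most $z^{0.1}$ vertices.

A *switch* is a square in a layer with two opposite sides in $M_2$. Start from the partition of a layer into pieces. As long as possible, select a switch that meets two classes and is vertex-disjoint from those already selected, and unite the two classes. The final classes are the *clusters*.

Put $\Delta=N\log z/z$. Stage 1 consists of the following two estimates.

**Proposition 3.1.** *With probability at least $1-\mathrm e^{-\Delta}$, at most $2Nz^{-1.02}$ cycles of $F$ are not short.*

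**Proposition 3.2.** *Summed over all layers, the expected number of short pieces and the expected number of clusters are both $o(N/(z\log z))$.*

Fix $\varepsilon\in(0,1)$. A layer is *good* if it has at most $\varepsilon|G|/(z\log z)$ short pieces and at most that many clusters.

Each layer is partitioned into *atoms* of three kinds: the selected switches, the other horizontal edges of $M_2$, and the single vertices whose $M_2$-edge is vertical.

Fix a Hamiltonian path of $G$ and a vertex $o\in G$. The *certificate* of a good layer with $q$ clusters consists of the following data.

1. A set of $q-1$ edges of the fixed path that connects the clusters. Let $W$ consist of $o$, the endpoints of these edges, and the horizontal $M_1$-partners of all those vertices. Then $|W|\le4q$.
2. The horizontal edges of $M_1$ inside $W$. The edges in items 1 and 2 are called *links*.
3. The atoms that meet $W$, which we call *recorded*.
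4. A horizontal edge $f_0\in M_1$ disjoint from $W$.

The edge $f_0$ exists because $|W|$ and the number of pieces in a good layer are both $o(|G|)$. Stage 3 is the next statement, proved in Section 4.

**Proposition 3.3.** *Suppose that all layers are good and have the same certificate, with $q$ clusters each, and that $F$ has $c$ cycles. Then changing at most $C(c+q|K|)$ edges of $M_1$ and $M_2$ turns $F$ into a Hamiltonian cycle.*

*Proof of the lower bounds, assuming Propositions 3.1–3.3.* Let $d$ be large in terms of $\varepsilon$. By Proposition 3.2 and translation invariance, a given layer is good with probability at least $\frac12$.

A certificate is specified by at most $C\varepsilon|G|/(z\log z)$ objects from a set of size $C|G|z^2$. So there are at most $\exp(C\varepsilon|G|/z)$ certificates, and one of them occurs with probability at least $\frac12\exp(-C\varepsilon|G|/z)$.

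A layer is a box, and vertical reflections act trivially on $G$. By Lemma 1.2, with probability at least $\exp(-C\varepsilon N/z)$ all layers are good with this same certificate. This probability is much larger than $\mathrm e^{-\Delta}$, so we may also impose the event of Proposition 3.1.

Every short cycle contains a short piece. Hence each of the resulting pairs has at most $C\varepsilon N/(z\log z)$ cycles. Proposition 3.3 turns it into a Hamiltonian cycle by at most $t=C\varepsilon N/(z\log z)$ changes.

A Hamiltonian cycle splits into an ordered pair of matchings in two ways. It therefore arises from at most $2(\mathrm eNz/t)^t\le\exp(C\varepsilon N/z)$ pairs. We conclude that
$$\mathrm{ham}(\mathbb T)\ge|\mathcal F|\exp(-C\varepsilon N/z).$$
As $\varepsilon$ is arbitrary, (1.1) gives the lower bounds in Theorem 0.2 and Corollary 0.3. $\square$

### 3.2 A counting lemma

In this subsection a *walk* is directed and has distinct arcs. It *occurs* if $\sigma$ follows all its arcs. For a family $\Gamma$ of walks, let $\ell(\Gamma)$ be their total length and $V(\Gamma)$ their set of vertices.

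**Lemma 3.4.** *Let $\mathcal A$ be a finite set of walks, possibly coloured, with real weights $g$ such that*
$$\sum_{\gamma\in\mathcal A}z^{-\ell(\gamma)}\mathrm e^{g(\gamma)}\le D,\qquad\text{where }D\ge\Delta.$$
*To each arc-disjoint family $\Gamma\subset\mathcal A$ assign a set $R(\Gamma)$ of arcs with no endpoint in $V(\Gamma)$. Then, with probability at least $1-\mathrm e^{-D}$, every such $\Gamma$ that occurs, and for which $\sigma$ uses no arc of $R(\Gamma)$, satisfies*
$$\sum_{\gamma\in\Gamma}g(\gamma)+\frac{|R(\Gamma)|}z\le\frac{2\,\mathrm{sp}(V(\Gamma))}z+CD.\tag{3.1}$$

*Proof.* Fix a family $\Gamma$ that can occur, and write $\ell=\ell(\Gamma)$. In the adjacency matrix of $\mathbb T$, delete the rows of the $\ell$ tails and the columns of the $\ell$ heads of its arcs. Set the entries of $R(\Gamma)$ to zero. The remaining row sums satisfy
$$\sum_v(z-r_v)\ge z\ell-2\,\mathrm{sp}(V(\Gamma))+|R(\Gamma)|.$$
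For $1\le r\le z$, Stirling's formula gives
$$(r!)^{1/r}\le\frac{r+C\log z}{\mathrm e}\le\frac z{\mathrm e}\exp\Big(\frac{C\log z-(z-r)}z\Big).$$
By Bregman's theorem and (1.1), the probability that $\Gamma$ occurs and $\sigma$ avoids $R(\Gamma)$ is at most
$$z^{-\ell}\exp\Big(C\Delta+\frac{2\,\mathrm{sp}(V(\Gamma))-|R(\Gamma)|}z\Big).$$
The probability that (3.1) fails for some $\Gamma$, with constant $C'$, is thus at most
$$\mathrm e^{C\Delta-C'D}\prod_{\gamma\in\mathcal A}\big(1+z^{-\ell(\gamma)}\mathrm e^{g(\gamma)}\big).$$
This is at most $\mathrm e^{-D}$ for $C'=C+2$. $\square$

We make the term $\mathrm{sp}(V(\Gamma))$ small by thinning. Let $Y_1,Y_2,\dots$ be disjoint sets of at most $z^2$ vertices each. Keep each independently with probability $\beta\ge z^{-1/2}$, and let $Y'$ be the union of those kept. By (C2), the average over this choice satisfies
$$E\,\mathrm{sp}(Y')\le\beta\sum_i\mathrm{sp}(Y_i)+\frac{\beta^2z}2\sum_i|Y_i|\le\beta^2z\sum_i|Y_i|.\tag{3.2}$$

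### 3.3 Proof of Proposition 3.1

Apply Lemma 3.4 with $R=\emptyset$ to the closed walks of length $\ell\in(z^{0.1},z^{1.02}]$, with weight $g=\frac14\ell z^{-0.02}$.

Put $j=\min(\ell/2,\lfloor z/3\rfloor)$, so that $g\le j$. Return probabilities of simple random walk decrease along even times. By (C3), the return probability at time $\ell$ is therefore at most $(j/z)^j\le3^{-j}$. So we may take $D=\Delta$.

Let $\nu$ be the total length of the cycles of $F$ in this range. Thin them with $\beta=z^{-0.02}/16$, and average (3.1) using (3.2). This gives
$$4\beta^2\nu\le2\beta^2\nu+C\Delta.$$
Hence $\nu\le C\Delta z^{0.04}$, and there are at most $C\Delta z^{-0.06}\le Nz^{-1.02}$ such cycles. Longer cycles number at most $Nz^{-1.02}$. $\square$

### 3.4 Proof of Proposition 3.2

Events of probability at most $\mathrm e^{-\Delta}$ contribute at most $N\mathrm e^{-\Delta}\le1$ to the expectations in question, so we ignore them.

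**Step 1: short cycles.** By (C3), $\mathbb T$ has at most $N(\ell z)^{\ell/2}$ cycles of length $\ell$. By (1.3), the expected number of cycles of $F$ of length at most $j$ is at most $C_jN/z^2$.

Let $\nu$ be the total length of the short cycles of $F$. Bound $z^{\nu/8}$ by the product of $1+z^{\ell/8}$ over these cycles, expand the product, and use (1.2):
$$\mathsf E\,z^{\nu/8}\le\exp\Big(\frac{CN}z+N\sum_{4\le\ell\le z^{0.1}}\big(2\mathrm e\,z^{-0.325}\big)^\ell\Big)\le\mathrm e^{CN/z}.$$
By Jensen's inequality, $\mathsf E\nu\le CN/(z\log z)$. So short cycles longer than $j$ have expected number at most $CN/(jz\log z)$. Letting $d\to\infty$ and then $j\to\infty$, we find that the expected number of short cycles is $o(N/(z\log z))$.

**Step 2: short paths.** Put $s=z^{0.1}$. Let $\mathcal A$ consist of the walks of length between $2$ and $s+1$ whose first and last steps change the same coordinate. Lemma 3.4 applies with $g=3$, $R=\emptyset$ and $D=CNz^{-0.9}$.

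Suppose that $\nu$ vertex-disjoint walks of $\mathcal A$ occur. Thinning with $\beta=1/(s+2)$ gives $3\beta\nu\le2\beta\nu+CD$, so $\nu\le CNz^{-0.8}$. Considering a maximal disjoint family, we see that at most $CNz^{-0.7}$ arcs of $\sigma$ begin an occurring walk of $\mathcal A$. Call these arcs *exceptional*.

A short piece that is a path is entered by a vertical arc, and left by another vertical arc at most $s$ steps later. By symmetry, the expected number of such pieces is unchanged if we choose the three vertical coordinates uniformly at random, independently of $F$.

An exceptional arc is then vertical with probability $3/d$. Any other arc enters a short piece with probability at most $6s/(d(d-1))$. The expected number of short paths is therefore at most $CNz^{-1.7}$. With Step 1, this proves the assertion about short pieces.

**Step 3: clusters.** Let $p$ be the total number of pieces. The pieces that are paths are as numerous as the vertical edges of $F$, whose expected number is $3N/d$. By Step 1 and Proposition 3.1,
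$$\mathsf Ep\le CN/z.$$

For a horizontal edge $f$, let $\partial f$ be the set of edges opposite to $f$ in a square of its layer. Then $z/2\le|\partial f|\le z$. For a set $X$ of edges, put $\partial X=\bigcup_{f\in X}\partial f$.

Let $U$ be the set of $M_2$-edges of selected switches, so that $|U|\le2p$. The maximality of the selection means:
$$\text{if }f,f'\in M_2\setminus U\text{ and }f'\in\partial f,\text{ then }f\text{ and }f'\text{ lie in the same cluster.}\tag{3.3}$$

Call a cluster *small* if it has at most $z^2$ vertices. Let $\nu$ be the number of vertices in small clusters, and let $X$ be the set of horizontal edges of $M_2\setminus U$ in small clusters. At most two vertices of each piece have a vertical $M_2$-edge. Hence
$$\nu\le2|X|+6p.\tag{3.4}$$

We first show that $\partial X$ is large. Put
$$\mu(f)=|\partial f\cap F|,\qquad \Xi=\sum_f\mu(f)\,\mathbf 1\{\mu(f)>z^{0.02}\}.$$
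By (1.3), $\mathsf E\mu(f)^{51}\le C$. Thus $\mathsf E\,\Xi\le z^{-1}\sum_f\mathsf E\mu(f)^{51}\le CN$. Counting the pairs $(f,f')$ with $f\in X$ and $f'\in\partial f$ gives
$$z|X|/2\le z^{0.02}|\partial X|+\Xi.\tag{3.5}$$

Now apply Lemma 3.4 to all walks of length at most $z^2$, each in two colours, blue and red. Take $g=-4\log z$ and $D=\Delta$. To define $R(\Gamma)$, take the horizontal edges $f$ that blue walks of $\Gamma$ traverse from odd to even. For each such $f$, and each edge of $\partial f$ with no endpoint in $V(\Gamma)$, put the odd-to-even arc along that edge into $R(\Gamma)$.

Thin the small clusters with $\beta=z^{-0.03}$. Let $Y'$ be the union of the clusters kept, and let $X'$ be the part of $X$ inside $Y'$. Form $\Gamma$ from:

- the nontrivial components left when $U$ is deleted from the pieces in $Y'$, coloured blue;
- all the edges of $U$, as red walks of length one.

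Oriented by $\sigma$, these are at most $5p$ arc-disjoint walks that occur. By (3.3), $\sigma$ avoids $R(\Gamma)$.

Suppose that $f\in X'$ and that $f'\in\partial f$ has an endpoint in $V(\Gamma)$. Then their square has a third side spanned by $V(\Gamma)$. By (C1), and since $X'$ is a matching, each such side belongs to at most two pairs $(f,f')$. Therefore
$$|R(\Gamma)|\ge|\partial X'|-2\,\mathrm{sp}(V(\Gamma)).$$
Also $\mathrm{sp}(V(\Gamma))\le\mathrm{sp}(Y')+4zp$. So (3.1) yields
$$|\partial X'|\le4\,\mathrm{sp}(Y')+Cz(\Delta+p\log z).$$

Average over the thinning. Each edge of $\partial X$ lies in $\partial X'$ with probability at least $\beta$. By (3.2), (3.4) and (3.5),
$$\tfrac12z^{0.95}|X|\le8z^{0.94}|X|+Cz(\Delta+p\log z)+\Xi.$$
It follows that $\mathsf E|X|\le CNz^{-0.95}\log z$, and hence $\mathsf E\nu\le Nz^{-0.94}$.

Thus the clusters of size in $(z^{0.1},z^2]$ have expected number at most $Nz^{-1.04}$. Larger clusters number at most $N/z^2$, and every smaller cluster contains a short piece. $\square$

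## 4. Merging cycles via loop insertion

In this section the two perfect matchings may share edges. A shared edge counts as a cycle of length two.

**Lemma 4.1.** *Let $M,M'$ be perfect matchings of $\mathbb T$. Let $Q\subset\mathbb T$ be a copy of $Q_k$, $k\ge2$, whose vertices are matched among themselves by $M$. One can change $M$ on $V(Q)$ so that the cycles of $M\cup M'$ meeting $Q$ become a single cycle on the union of their vertex sets. All other cycles are unchanged.*

*Proof.* Delete the edges of $M$ on $V(Q)$. The cycles meeting $Q$ break into paths whose endpoints partition $V(Q)$ into pairs. Apply Fink's theorem to this partition. $\square$

When $Q$ is a square met by two cycles, this operation inserts one of them as a loop into the other.

*Proof of Proposition 3.3.* Partition $K$ into *blocks* of the form $\{2i,2i+1\}\times\{2j,2j+1\}\times\{2k,2k+1\}$. Each block is a copy of $Q_3$. Let $I$ be the perfect matching of $K$ formed by the four edges in the first direction in each block.

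**Preparation.** All layers have the same certificate. Hence $M_1$ matches $W\times K$ within itself, and $M_2$ matches $\alpha\times K$ within itself for every recorded atom $\alpha$. Replace these parts of $M_1$ and $M_2$ by the copies of $I$ in the columns $\{x\}\times K$ concerned.

This changes at most $Cq|K|$ edges. Every new cycle contains a new edge, so there are now at most $c+Cq|K|$ cycles.

**The places of insertion.** Colour the edges of the fixed Hamiltonian path alternately $1$ and $2$, and give the remaining links colour $3$. Links sharing a vertex then have different colours.

Order the blocks so that consecutive blocks are adjacent. Join each consecutive pair by an edge of $K$, choosing these edges to be disjoint. This is possible because adjacent blocks are joined by at least four disjoint edges.

Consider the following cubes.

- **(a)** $\alpha\times B$, for each recorded atom $\alpha$ and each block $B$.
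- **(b)** In each layer, the selected switches that are not recorded.
- **(c)** $f\times\iota$, for each link $f$ and each block $B$, where $\iota$ is the $i$-th edge of $I$ in $B$ and $i$ is the colour of $f$.
- **(d)** $f_0\times\kappa$, for each chosen edge $\kappa$ between consecutive blocks.

All have dimension between $2$ and $5$. Those of types (a) and (b) are pairwise disjoint, and each is matched within itself by $M_2$. Those of types (c) and (d) are pairwise disjoint, and each is matched within itself by $M_1$.

Go through the cubes in any order. Whenever a cube meets more than one cycle, apply Lemma 4.1 with the corresponding matching. By disjointness, its hypothesis still holds when the cube is reached. Each application changes a bounded number of edges and reduces the number of cycles. The total number of changes is therefore at most $C(c+q|K|)$.

**Only one cycle remains.** After the preparation, cycles only merge. So at the end every listed cube lies within one cycle. The same holds for the two endpoints of every edge that was present after the preparation.

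By (a), $\{x\}\times B$ lies in one cycle for each $x\in W$ and each block $B$. Together with (c), this shows that in every layer the two ends of each link lie in one cycle.

An original horizontal edge of $F$ either survived the preparation, or is a link, or lies in a recorded atom. In each case its ends lie in one cycle. By (a) and (b), so do the four vertices of each selected switch. Hence every cluster lies in one cycle, and the links extend this to every layer.

The layers over a block $B$ are joined through $\{o\}\times B$, and the blocks are joined by (d). A single cycle thus passes through all $N>2$ vertices, and it is a Hamiltonian cycle of $\mathbb T$. $\square$

## 5. Table of symbols

| Symbol | Introduced in | Meaning |
|---|---|---|
| $N$, $z$ | Section 0 | number of vertices and degree of $\mathbb T$ |
| $\mathrm{sp}(Y)$ | Section 1.1 | number of edges spanned by $Y$ |
| $b(k)$, $h(z)$ | Sections 1.2, 1.3 | Schrijver's constant and its analogue for pairs |
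| $\mathcal F$, $F$, $\sigma$ | Section 1.3 | pairs of matchings, their union, its orientation |
| $G$, $K$ | Section 3.1 | horizontal and vertical factors of $\mathbb T$ |
| $\Delta$ | Section 3.1 | $N\log z/z$ |
| $W$, $f_0$ | Section 3.1 | marked vertices and spare edge of a certificate |
| $\partial f$, $U$ | Section 3.4 | edges opposite to $f$; $M_2$-edges of selected switches |

## Appendix A. Proof of Proposition 1.1

We refine Radhakrishnan's entropy proof of Bregman's theorem [18] by using a non-uniform reference distribution.

Let $\pi$ be uniform among the perfect matchings containing $E$, assuming there is one. Give the even vertices independent uniform marks $\tau_v\in[0,1]$, and reveal their partners in order of decreasing mark.

Fix an even vertex $v$. For even $u$, let $I_u=\mathbf 1\{\tau_u\le\tau_v\}$. For $w\sim v$, put
$$J_w=I_{\pi(w)},\qquad D_w=\sum_{u\sim w}I_u,\qquad S=\sum_{w\sim v}\frac{J_w}{D_w}.$$
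These quantities are known when $v$ is reached. Moreover, $w\mapsto J_w/(D_wS)$ is a probability vector whose support contains $\pi(v)$. By Gibbs' inequality, the conditional entropy of $\pi(v)$ is at most $E\log D_{\pi(v)}+E\log S$. It vanishes if $v$ is covered by $E$.

It therefore suffices to bound this sum by $\log(z/\mathrm e)+C/z$ for every fixed $\pi$. Since $D_{\pi(v)}$ is uniform on $\{1,\dots,z\}$,
$$E\log D_{\pi(v)}=\frac{\log z!}z=\log\frac z{\mathrm e}+\frac{\log z}{2z}+O\Big(\frac1z\Big).\tag{A.1}$$

Condition on $\tau_v=t$, and put $k=zt$. For $w\ne\pi(v)$, we have $J_w=1$ with probability $t$, and given this $D_w\sim2+\mathrm{Bin}(z-2,t)$. With $B\sim\mathrm{Bin}(z-1,t)$, size-biasing gives
$$ES=E\frac1{1+B}+E\frac B{1+B}=1.$$
In particular $E\log S\le0$. We improve this bound for $k\ge1$.

Let $D\sim a+\mathrm{Bin}(z-a',t)$ with $1\le a\le a'\le3$. Standard binomial estimates give $|ED-k|\le3$, $E(D-k)^4\le Ck^2$ and $ED^{-4}\le Ck^{-4}$. Hence
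$$\xi:=\frac1D-\frac1k=\frac{k-D}{kD}=\frac{k-D}{k^2}+\frac{(k-D)^2}{k^2D}$$
satisfies $E\xi^2\le Ck^{-3}$ and $|E\xi|\le Ck^{-2}$.

Put $\xi_w=1/D_w-1/k$ and $Y=k^{-1}\sum_wJ_w-1$. Then $S-1-Y=\sum_wJ_w\xi_w$.

For $w\ne w'$, condition on $J_w=J_{w'}=1$. Condition also on $I_u$, where $u$ is the common neighbour of $w$ and $w'$ other than $v$, if there is one. By (C1), $D_w$ and $D_{w'}$ are then independent, each with a law of the form above. Since $\sum_wJ_w\sim1+B$, expanding the square gives
$$E(S-1-Y)^2\le Ck\cdot k^{-3}+Ck^2\cdot k^{-4}\le Ck^{-2}.$$
We also have $EY^4\le Ck^{-2}$ and
$$EY^2\ge\frac{(z-1)t(1-t)}{k^2}\ge\frac1k-\frac2z.$$

The function $\psi(x)=|x|/(1+|x|)$ is $1$-Lipschitz. It satisfies $\psi(x)\ge|x|-x^2$, and $\log(1+x)\le x-\frac12\psi(x)^2$ for $x>-1$. Therefore $\|\psi(S-1)\|_2\ge\|Y\|_2-C/k$, and
$$E\log S\le-\frac1{2k}+\frac1z+Ck^{-3/2}.$$
Integrating over $t\in[1/z,1]$, and using $E\log S\le0$ for smaller $t$, we obtain the unconditional bound
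$$E\log S\le-\frac{\log z}{2z}+\frac Cz.$$
This cancels the logarithmic term in (A.1). $\square$
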